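# Simple realizability of complete multipartite abstract topological graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kynčl proved that a set of crossing pairs for $K_n$ comes from a simple drawing whenever its restrictions to six vertices do. We extend this to all complete multipartite graphs with at least three parts other than $K_{1,1,q}$. Seven vertices always suffice, and six suffice for a complete graph minus any matching. Seven are necessary whenever some part has at least four vertices, and no constant works for the graphs $K_{1,1,q}$. We also characterize the extended rotation systems of all complete multipartite graphs by finitely many obstructions. Finally, we decide simple realizability in polynomial time for all complete multipartite graphs of minimum degree at least three, including $K_{m,n}$ with $m,n\ge3$.

## 1. Introduction

A drawing of a graph on the oriented sphere is *simple* if its edges are simple curves and any two share at most one point, which is a common end or a proper crossing. An *abstract topological graph* (AT-graph) is a graph with a set of pairs of independent edges. It is *realizable* if these are exactly the crossing pairs of some simple drawing.

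### Previous results

Realizability is NP-complete in general [9]. For complete graphs, Kynčl gave a polynomial algorithm [10] and then proved the following.

> **Theorem (Kynčl [11]).** An AT-graph on $K_n$ is realizable if and only if all its induced AT-subgraphs with at most six vertices are realizable.

He also showed that six cannot be lowered. Combined with a computation of Ábrego et al. [1], the theorem characterizes rotation systems of $K_n$ by their five-vertex restrictions.

For complete bipartite graphs, Cardinal and Felsner [4] gave local conditions and a polynomial algorithm for *outer* drawings, in which one side of the bipartition lies on the outer boundary. Da Lozzo et al. [5] gave a linear algorithm for instances whose crossing graph has components of size at most three. Aichholzer et al. [2] proved a uniqueness theorem for drawings of complete multipartite graphs, stated in Section 3. To my knowledge, neither a finite characterization nor a polynomial algorithm was known for unrestricted drawings of complete bipartite or multipartite graphs.

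### New results

Call a complete multipartite graph *solid* if it has at least three parts and is not of the form $K_{1,1,q}$. Equivalently, it is 3-connected and not bipartite.

**Theorem 1.** *An AT-graph on a solid graph $G$ is realizable if and only if all its induced AT-subgraphs with at most seven vertices are realizable. If all parts of $G$ have at most two vertices, then six vertices suffice.*

Kynčl's theorem is the case of singleton parts. Neither the constant seven nor the exclusion of $K_{1,1,q}$ can be improved.

**Theorem 2.**

1. *Every solid graph with a part of size at least four carries a nonrealizable AT-graph whose induced AT-subgraphs with at most six vertices are all realizable.*
2. *For every even $q\ge6$, the graph $K_{1,1,q}$ carries a nonrealizable AT-graph whose proper induced AT-subgraphs are all realizable.*

An *extended rotation system* (ERS) prescribes the cyclic order of the edges at each vertex, the crossing pairs, and the sign of each crossing.

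**Theorem 3.** *An ERS on a complete multipartite graph is realizable if and only if its restrictions to all sets of at most seven vertices, and to all induced copies of $K_{4,4}$, are realizable.*

**Theorem 4.** *Realizability of AT-graphs is decidable in polynomial time on complete multipartite graphs of minimum degree at least three. In particular, this holds on $K_{m,n}$ for $m,n\ge3$.*

As in [10, 11], we fix a star, assign a homotopy class to each edge, and put the edges in minimal position. Here the star need not span the graph. Lemma 6 replaces the case analysis for adjacent edges in [11], and Claim C adapts a $K_{3,3}$ argument from that paper. The proofs use no computer calculation.

## 2. Rotations and signs

For oriented edges $e,f$, put $e\cdot f=1$ if $e$ crosses $f$ from right to left, $e\cdot f=-1$ for the opposite direction, and $e\cdot f=0$ if they do not cross. We use the same notation for the values prescribed by an ERS, and extend it bilinearly to paths. The *inverse* of an ERS reverses all rotations and signs. It corresponds to a reflection.

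We use two elementary facts.

* In a complete multipartite graph, any two independent edges are opposite edges of a 4-cycle. Every other vertex is adjacent to two opposite vertices of any such cycle.
* A simple drawing of a 4-cycle $abcd$ has at most one crossing. Indeed, if $ab$ and $cd$ cross at $x$, then $a,d$ lie on the same side of the loop through $b,c,x$, so $ad$ does not cross $bc$.

A *theta* consists of three internally vertex-disjoint paths $P_1,P_2,P_3$ from a vertex $v$ to a vertex $w$. Put $o_v=1$ if their order at $v$ is counterclockwise, and $o_v=-1$ otherwise. Define $o_w$ likewise. Then

$$o_v+o_w=2\,(P_1\cdot P_2+P_2\cdot P_3+P_3\cdot P_1). \tag{1}$$

To see this, count crossings algebraically. The identity holds for a plane theta. It is preserved when a path moves over $v$ or $w$, and when two paths exchange their order at an end. No other event in a generic homotopy changes either side.

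A *claw* is a vertex together with three of its edges.

**Lemma 5.** *For a complete multipartite graph of minimum degree at least three, the crossing pairs of a simple drawing determine its rotation system up to inversion, in polynomial time. If the graph is solid, they determine the ERS up to inversion.*

Several cases of this lemma are known [3, 7, 10, 12].

*Proof.* Call the two claws of a theta *linked*. By (1), $o_v=o_w$ exactly when the number of crossings between different paths is odd. For the first assertion it therefore suffices to connect all claws by efficiently computable links.

The graph contains an induced $K_4$, $K_{3,3}$ or $K_{1,2,2}$. In the first two, claws at adjacent vertices are linked. The third is a wheel with hub $h$ and rim $abcd$. Its claw at $a$ is linked to the claw at $b$, through $ab,ahb,adcb$. It is also linked to the claw at $h$ with leaves $a,b,d$. By symmetry, all its claws are connected.

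Add the remaining vertices one at a time. Every intermediate graph is 3-connected. Let $x$ be the new vertex. A claw at $x$ is linked to an old claw, by taking a fan from another old vertex to its three leaves. A claw at $v$ with leaves $x,j,k$ is linked to a claw at $x$, by taking a fan from $x$ to $j,k$ that avoids $v$. This proves the first assertion.

Now fix the rotations of a solid graph, and consider a crossing in a 4-cycle $abcd$. If the cycle has a chord, it forms a theta with just this crossing, so (1) gives the sign. Otherwise choose $h$ in a third part and apply (1) to $abc,adc,ahc$. Every other crossing in this theta lies in a 4-cycle through $h$, which has a chord. So again the sign is determined. ∎

## 3. Arcs and tethers

Replace each vertex by a disk with one boundary point for each incident edge, in the prescribed cyclic order. For a vertex set $W$, let $\Sigma_W$ be the sphere minus the interiors of the disks of $W$. Passing from $\Sigma_W$ to $\Sigma_{W-x}$ is called *filling* $x$.

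An *arc* is a properly embedded path. Homotopies fix endpoints, while homeomorphisms and isotopies fix the boundary pointwise. We use these standard facts [6, 8].

* **(S1)** Finitely many arcs with distinct endpoints are homotopic to arcs that are pairwise in *minimal position*: each pair has the fewest crossings among homotopic paths. Two transverse arcs fail to be in minimal position exactly when they bound a bigon in the surface whose interior meets neither arc.
* **(S2)** Homotopic systems of disjoint arcs are ambient isotopic. A homeomorphism that preserves the classes of disjoint arcs cutting the surface into a disk is isotopic to the identity.

We also use the following result.

> **Uniqueness theorem [2, Theorem 1].** Two simple drawings of a complete multipartite graph with the same ERS are related by triangle flips and an orientation-preserving homeomorphism of the sphere.

A triangle flip moves an edge across the opposite crossing of a triangular cell formed by three pairwise crossing edges. Call two drawings in $\Sigma_W$ *equivalent* if corresponding edges are homotopic. The theorem implies that homeomorphisms of $\Sigma_W$ act transitively on the equivalence classes of realizations of an ERS. It also implies that the ERS determines the order in which an edge crosses two adjacent edges.

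### Codes

Let $V=U\sqcup Z$ and $u\in U$. Fix disjoint arcs $t_z$ from $u$ to the vertices $z\in Z$, called *tethers*. The end of a tether on $u$ is its *root*. A path is *lean* if it crosses each tether at most once.

Let $\Pi\cong\pi_1(\Sigma_U)$ be the fundamental group of $\Sigma_V$ cut along the tethers. Then

$$\pi_1(\Sigma_V)=\Pi*\langle x_z:z\in Z\rangle,$$

where $x_z$ encircles $z$, crosses $t_z$ once, and crosses no other tether. Filling $z$ sets $x_z=1$. Join all path endpoints to the base point by fixed paths avoiding the tethers. The classes of lean paths are then exactly the words

$$g_0x_{z_1}^{\pm1}g_1\cdots x_{z_k}^{\pm1}g_k,\qquad g_i\in\Pi,\quad z_1,\dots,z_k\text{ distinct}.$$

The *code* of this word consists of the product $g_0\cdots g_k$, the sequence of signed letters, and the *prefix* $g_0\cdots g_{i-1}$ of each letter $z_i$. The prefix records the class, after filling $Z$, of the route along the path to $t_{z_i}$ and then to its root.

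By the normal form for free products, the code and the homotopy class determine each other. Every possible code occurs, and filling $z$ just deletes its entry. In particular, a lean class is determined by its restrictions to at most two letters.

**Lemma 6.** *Let $\alpha$ be a finite family of lean paths in $\Sigma_V$ with distinct endpoints on the disks of $U$. Suppose that, for every $Y\subseteq Z$ with $|Y|\le2$, the family is homotopic in $\Sigma_{U\cup Y}$ to a family $\alpha_Y$ of disjoint arcs that are lean with respect to the tethers of $Y$. Then $\alpha$ is homotopic in $\Sigma_V$ to a family of disjoint arcs.*

*Proof.* We keep $\beta=\alpha_\varnothing$ fixed and redraw the tethers. For each $Y$, an isotopy of $\Sigma_U$ takes $\alpha_Y$ to $\beta$. For $z\in Y$, let $t_z^Y$ be the image of $t_z$, truncated at its last crossing with $\beta$. If there is no crossing, keep only the root.

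Lift $t_z^Y$ to the universal cover of $\Sigma_U$, starting at a fixed lift of its root. The codes of $\alpha$ determine which lifts of arcs of $\beta$ it crosses, and each is crossed once. These lifts are disjoint and each separates the cover, so their order is also determined.

On each arc of $\beta$, mark one point for each letter of its code, in the order given by the code. After sliding along $\beta$, we may assume that every $t_z^Y$ meets $\beta$ at the points marked $z$.

Cut $\Sigma_U$ along $\beta$. By the preceding two paragraphs, the pieces of $t_z^Y$ have endpoints and homotopy classes independent of $Y$. Any two pieces have disjoint embedded representatives, since they occur together for some $Y$. By (S1), all pieces have such representatives simultaneously.

Reglue, extend each resulting tether slightly, and attach a small disk at its tip. An isotopy of $\Sigma_U$ takes these disjoint tethers and disks to the original ones, because both systems can be shrunk towards the same roots. It takes $\beta$ to disjoint lean arcs in $\Sigma_V$ with the same codes as $\alpha$. ∎

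## 4. Gluing realizations

**Proposition 7.** *Let $\mathcal E$ be an ERS on a complete multipartite graph $G$ with vertex set $V$, where $|V|=n$. Let $u\in V$, and suppose that $\mathcal E-x$ is realizable for every $x\ne u$. Then $\mathcal E$ is realizable in each of the following cases:*

* *(a) $G$ is bipartite and $\deg u\ge5$;*
* *(b) $\deg u\ge6$, and either $n\ge8$ or $G=K_{1,1,5}$;*
* *(c) $n=7$, $\deg u=6$, all parts have size at most two, and $\mathcal E-u$ is realizable.*

*Proof.* Let $Z$ be the neighborhood of $u$, and let $R=V\setminus Z$ be the part containing $u$. Fix tethers $t_z$ representing the edges $uz$.

### Step 1. Compatible local realizations

Let $\varnothing\ne Y\subseteq Z$, with $\mathcal E$ realizable on $R\cup Y$. Call a realization in $\Sigma_{R\cup Y}$ *normal* if its edges at $u$ are the fixed tethers. A homeomorphism makes any realization normal. We claim:

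> **(N)** For $z\in Y$, every normal realization on $R\cup\{z\}$ extends to a normal realization on $R\cup Y$, and does so uniquely, both up to equivalence.

Let $N$ be a regular neighborhood of the whole star at $u$, including its vertex disks. It is a disk, and it is also a regular neighborhood of each substar. Let $M$ be the mapping class group of the complement of $N$ and the remaining vertex disks. It is naturally the mapping class group of $\Sigma_R$.

By the uniqueness theorem and (S2), $M$ acts transitively on the classes of normal realizations on $R\cup Y$. The action commutes with restriction. For $Y=\{z\}$ it is free, since the edges at $z$ cut $\Sigma_{R\cup\{z\}}$ into a disk. An equivariant map from a transitive $M$-set to a free transitive one is a bijection. This proves (N).

Fix $z_0\in Z$ and a normal realization $\rho_{z_0}$ on $R\cup\{z_0\}$. Define $\rho_z$ by extending to $R\cup\{z_0,z\}$ and restricting to $R\cup\{z\}$. Extending to $R\cup\{z_0,z,z'\}$ shows that any two $\rho_z,\rho_{z'}$ have a common extension.

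Consequently, for each nonempty $Y\subsetneq Z$, the extension $\rho_Y$ of $\rho_z$ does not depend on the choice of $z\in Y$. These realizations are compatible under restriction.

### Step 2. A global drawing

Let $e$ be an edge not incident with $u$, and let $Y_e\ne\varnothing$ be its set of ends in $Z$. In every case, $|Y_e|+3<|Z|$.

The realizations $\rho_{Y_e\cup Y}$ with $|Y|\le1$ give compatible products, signs and prefixes for $e$. Those with $|Y|=2$ order each pair of letters. Those with $|Y|=3$ show that this order is transitive. We obtain a lean class for $e$ in $\Sigma_V$ that restricts to its class in every $\rho_Y$ containing $e$.

Apply Lemma 6 to $e$ alone, with $U=R\cup Y_e$. It shows that this class contains an arc. By (S1), choose arcs for all edges, including the tethers, pairwise in minimal position. Call this drawing $D$. We claim:

> **(F)** For every $x\ne u$, deleting the edges at $x$ and filling $x$ turns $D$ into a drawing equivalent to a realization of $\mathcal E-x$.

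For $x\in Z$, this holds by construction. For $x\in R-u$, apply (N) in $G-x$ to extend $\rho_{z_0}-x$ to a normal realization of $\mathcal E-x$. By uniqueness in (N), it restricts to every $\rho_Y-x$. Its edges therefore have the same codes as those of $D-x$.

By (F), any two edges $e,f$ have algebraic intersection number $e\cdot f$ in $D$. Call the pair *bad* if it has more than $|e\cdot f|$ crossings, and *good* otherwise. It remains to show that all pairs are good. Pairs containing a tether are good by leanness.

### Step 3. Properties of bad pairs

**Claim A.** *If $e\cdot f=0$ and the two edges together have at most $|Z|-3$ ends in $Z$, the pair is good.*

Let $Y_0$ be this set of ends. Apply Lemma 6 with $U=R\cup Y_0$, using the realizations $\rho_{Y_0\cup Y}$. This proves the claim.

In particular, adjacent edges are disjoint in $D$. Every bad pair therefore consists of independent edges of $G-u$. There are no such edges when $G=K_{1,1,5}$, or when $n\le7$ in case (a). From now on, either $n\ge8$ or we are in case (c).

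Let $e=ab$, $f=cd$ be a bad pair with $k$ crossings. By Euler's formula, these arcs and their four end disks form $k$ faces. Call a vertex *external* if it is not one of $a,b,c,d,u$.

By (F) and (S1), filling an external vertex $z$ creates a bigon. Thus **each external vertex $z$ lies in a bigon face of $e\cup f$ containing no other vertex**. We call this face the *lens* of $z$. At least one face touches an end disk and is not a lens, so

$$k-1\ge n-5. \tag{2}$$

Say that $z$ is *anchored to $e$* if some edge from $z$ to an end of $e$ forms a good pair with $f$. Define anchoring to $f$ symmetrically.

**Claim B.** *If an external vertex is anchored to both edges, then $k=|e\cdot f|+2$.*

Let $L$ be its lens. Each anchoring edge meets $e\cup f$ exactly once, when it leaves $L$. Hence the faces across the two sides of $L$ both touch end disks.

Fill the vertex and remove $L$ by a homotopy. Suppose that the pair is still bad. By (F), some face is now a bigon containing no vertex. It cannot be an unchanged face, by minimality of $D$, and it cannot touch an end disk. So it arose by merging the two faces opposite the corners of $L$.

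These two faces were distinct, because the number of faces dropped by two. Together they had four corners, and neither contained or touched a disk. The sides of such a face alternate between $e$ and $f$, so both were bigons. This contradicts minimality of $D$ and proves the claim.

**Claim C.** *An external vertex $z$ adjacent to both $a$ and $b$ is anchored to $e$.*

Otherwise all three edges of the triangle $abz$ form bad pairs with $f$. Each of $a,b,z$ then lies in a lens between $f$ and the opposite edge of the triangle.

Cut the sphere along $f$ and its end disks. In the resulting disk, these lenses are cut off by disjoint chords. Any two are therefore disjoint, nested, or together cover the disk. Each contains exactly one of $a,b,z$, so their interiors are disjoint.

Inside its lens, $z$ can be joined to the side on $ab$ without crossing the triangle. The only possible obstruction is a subarc of $za$ or $zb$ that, together with part of $f$, encloses $z$ within the lens. This cannot occur, since $z$ has an edge to $c$ or $d$, and that edge avoids $za$, $zb$ and $f$.

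The same holds for $a$ and $b$. The triangle and the three new curves form a plane $K_{3,3}$, a contradiction.

**Claim D.** *Suppose that $z$ is external, that $zbad$ is a 4-cycle, and that every pair of its edges with product zero is good. Then $zb,f$ is a good pair.*

The edge $zd$ must leave the lens of $z$ through $ab$, so $zd\cdot ab\ne0$. A realizable 4-cycle has at most one crossing. Hence $zb\cdot ad=0$, and these two edges are disjoint in $D$.

Now $ad$ joins $a$ to $d$ while avoiding both $zb$ and $f$. So $a$ is in no lens of $zb\cup f$, and that pair is good.

### Step 4. Pairs with product zero are good

Suppose that $e,f$ is bad and $e\cdot f=0$. By Claim B and (2), no external vertex is anchored to both edges. Claim C therefore gives:

> **(∗)** A pair with product zero is good if some vertex other than $u$ is adjacent to all four of its ends.

In case (a), Claim A applies.

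In case (b), Claim A applies unless $|Z|=6$ and all four ends lie in $Z$. Then $n\ge8$ provides a vertex of $R-u$, and (∗) applies.

In case (c), take an external vertex $z$. By (∗), we may assume that $\{z,a\}$ is a part. Name the ends of $f$ so that $c$ is adjacent to $b$. Then $c$ is adjacent to every vertex of the 4-cycle $zbad$. By (∗) and Claim D, $z$ is anchored to $e$. By Claim C it is also anchored to $f$, a contradiction.

### Step 5. Pairs with product $\pm1$ are good

Suppose that $e,f$ is bad. Label its ends so that $abcd$ is a 4-cycle. An external vertex $z$ is adjacent to two opposite vertices, say $b,d$. By Step 4 and Claim D, both $zb$ and $zd$ form good pairs with $e$ and $f$. Claim B gives $k=3$, which contradicts (2) when $n\ge8$.

Only case (c) remains. Let $z,z'$ be the two external vertices. Call an end $y$ *good for $z$* if $zy$ is an edge forming good pairs with both $e$ and $f$.

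Some end is good for both $z$ and $z'$. This was just shown if they are adjacent to the same two opposite vertices of $abcd$. Otherwise, say, $z$ shares a part with $a$ or $c$, and $z'$ shares a part with $b$ or $d$. Then both $a,c$ are good for $z'$. Moreover, $abdc$ is also a 4-cycle, and using it shows that $a$ or $c$ is good for $z$.

By symmetry, call the common good end $b$. The two lenses have different sides on $f$, since the face across each such side touches $b$. Let $x_1,x_2,x_3$ be the crossings with $e$. In a suitable direction, the order along $f$ is

$$x_1,\quad f\cap bz,\quad x_2,\quad f\cap bz',\quad x_3.$$

Consider three operations.

* Fill $z'$ and push $e$ across its lens. Then $f$ crosses $ba$ once and afterwards $bz$ once.
* Fill $z$ and push $e$ across its lens. Then $f$ crosses $bz'$ once and afterwards $ba$ once.
* Fill $a$. Then $f$ crosses $bz$ once and afterwards $bz'$ once.

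Each order depends only on homotopy classes, as one sees by regarding the two edges at $b$ as tethers and taking the code of $f$. By (F) and the uniqueness theorem, it holds in every realization on the five vertices involved. All three orders therefore hold in a realization of $\mathcal E-u$. They form a cycle, which is impossible.

Thus all pairs are good. Contracting the vertex disks gives a realization of $\mathcal E$. ∎

**Proof of Theorem 3.** Consider a vertex-minimal nonrealizable restriction with at least eight vertices. By Proposition 7(b), its maximum degree is at most five. Every part therefore has at least three vertices, and so there are at most two parts. An edgeless graph is realizable, so there are exactly two. By Proposition 7(a), both have size at most four. The graph is $K_{4,4}$. ∎

## 5. Proof of Theorem 1

Let $\mathcal A$ be an AT-graph on a solid graph $G$ with $n$ vertices. Assume that $n\ge8$, or that $n=7$ and all parts have size at most two. Put

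$$X=\{x:G-x\text{ is solid}\}.$$

By induction, it suffices to realize $\mathcal A$ under the assumption that $\mathcal A-x$ is realizable for all $x\in X$. Let $\mathcal E_x$ be the ERS of such a realization.

Deleting a vertex destroys solidity in only two situations:

* the graph has three parts and the vertex is a singleton part;
* the graph is $K_{1,2,q}$ or $K_{1,1,1,q}$, and the vertex is outside the last part.

In a graph with at least seven vertices, both situations require some part to have at least two more vertices than the part of the deleted vertex.

Let $S$ be the union of the largest parts of $G$. It follows that $S\subseteq X$, and that $G-s-x$ is solid for all distinct $s\in S$, $x\in X$. For $n=7$, this last statement holds because all parts have size at most two.

**Orienting the local systems.** Say that $x,y\in X$ *agree* if $\mathcal E_x$ and $\mathcal E_y$ coincide on $G-x-y$. Fix $s\in S$. By Lemma 5, we can invert systems so that every $x\in X$ agrees with $s$.

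Let $x,y\in X-s$, and first suppose that $G-x-y$ is solid. The two systems are equal or inverse there. They are equal if $G-x-y-s$ contains a claw.

That graph is connected, complete multipartite, and has at least four vertices. So it contains a claw unless it is $K_{2,2}$. This exception requires $G=K_{1,2,2,2}$ and occurs for only one pair $x,y$. For that pair, replace $s$ in the argument by a vertex $t$ of the $K_{2,2}$. Both $x,y$ already agree with $t$, and $G-x-y-t$ contains a claw.

Now suppose that $G-x-y$ is not solid. Then $n\ge8$, and $G-x-y$ is bipartite or $K_{1,1,q}$, with at least six vertices. So $G$ has a part of size at least four, or two parts of size three. Every four-vertex set spanning an edge therefore misses some $t\in S$. Both $x,y$ agree with $t$, and an ERS is determined by its restrictions to such sets. Hence $x,y$ agree.

**Assembling them.** Every set of at most five vertices that spans an edge misses a vertex of $X$. Indeed, $|X|\ge6$ unless $X$ is an independent set of size five. A choice of cyclic orders on triples defines a cyclic order whenever it does so on every quadruple. The systems $\mathcal E_x$ therefore combine into one ERS $\mathcal E$ on $G$, with the crossing pairs of $\mathcal A$.

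Choose $u$ in a smallest part, so that $\deg u\ge6$. We check that $\mathcal E-x$ is realizable for all $x\ne u$. This is known for $x\in X$.

Otherwise $G-x=K_{1,1,q}$ with $q\ge5$, and $u$ is one of its singleton parts. Deleting a further vertex other than $u$ leaves either a star or a subgraph of $G-t$ for some $t\in S$. Both are realizable, so Proposition 7(b) realizes $\mathcal E-x$.

Finally, apply Proposition 7(b) if $n\ge8$. If $n=7$, then $X$ contains every vertex, and Proposition 7(c) applies. ∎

## 6. Proof of Theorem 2

Write $u,w$ for the singleton parts of $K_{1,1,q}$ and $1,\dots,q$ for its other vertices. The edge $uw$ is uncrossed. Cutting along it turns the paths $P_i=uiw$ into arcs running from left to right across a disk.

### Part 1

We start from the four-path obstruction behind the quadruple rule of Cardinal and Felsner [4]. On $K_{1,1,4}$, prescribe the rotations $(w,1,2,3,4)$ at $u$ and $(u,1,2,3,4)$ at $w$. Let $ui$ cross $wj$ exactly when $i\succ j$, where

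$$2\succ4\succ1\succ3.$$

Any two paths then cross once. Denote the crossing of $P_i$ and $P_j$ by $ij$. For $i<j<k$ there are exactly two arrangements of the three paths: all three meet their crossings consistently with the order $(ij,ik,jk)$, or all three consistently with its reverse.

The vertex $i$ can be placed correctly on $P_i$ exactly when the crossings with indices $j\prec i$ precede those with indices $j\succ i$. In a triple, only the $\succ$-middle index imposes a condition, and one of the two arrangements satisfies it. So every triple is realizable with the prescribed rotations.

All four paths together are not:

* On $P_1$, $13$ precedes $12$. Hence $23$ precedes $12$ on $P_2$.
* On $P_4$, $14$ precedes $24$. Hence $12$ precedes $24$ on $P_2$.
* On $P_4$, $34$ precedes $24$. Hence $24$ precedes $23$ on $P_2$.

We enlarge the example by *doubling* vertices. To double $v$, cut its rotation into a linear order, place a twin $v'$ next to it, and draw each $v'x$ alongside $vx$. The new edge crosses the edges crossed by $vx$, and also the edges $vy$ with $y$ before $x$. We may add an uncrossed edge $vv'$.

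The new crossing pairs and rotations depend only on the old ones and on these choices. Thus doubling is defined for abstract data, and it preserves realizability with prescribed rotations.

By repeated doubling we reach any given solid graph $G$ with a part of size at least four. For each $i\in\{1,2,3,4\}$, deleting all copies of $i$ leaves an AT-graph realizable with the prescribed rotations.

This covers every six-vertex set except those containing copies of all four numbers. Such a set induces a star or an edgeless graph, unless its other two vertices $x,y$ are copies of $u$ or $w$. In that case, induction on the doublings shows that $xi$ crosses $yj$ exactly when $i$ precedes $j$ in some linear order. This AT-graph is realized by doubling the center of a star.

Suppose that the whole AT-graph had a realization. Choose a further copy $x$ of $u$ or $w$. Each set consisting of $u,w,x$ and three of the original numbers induces a solid graph. By Lemma 5, its rotations are the prescribed ones or their inverses.

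Any two of these sets share a claw. After a reflection, all therefore have the prescribed rotations. This realizes the impossible system on $K_{1,1,4}$, a contradiction.

### Part 2

Let $ui$ cross $wj$ exactly when $i$ is odd and $j\equiv i\pm1\pmod q$. The crossing graph of the paths $P_i$ is a $q$-cycle.

Deleting $u$ or $w$ leaves a star. Deleting a numbered vertex turns the crossing graph into a path. A path is the intersection graph of segments between two vertical lines. Join their left ends to $u$ and their right ends to $w$. Placing odd vertices at the right ends and even vertices at the left ends gives a realization.

In a realization of the whole AT-graph, write $i\sqsubset j$ if $P_i$ lies below $P_j$ without crossing it. This is a strict partial order. If $i\sqsubset i+2$, then $i\sqsubset i+3$, because $P_{i+3}$ crosses $P_{i+2}$ but not $P_i$. In the same way, $i+1\sqsubset i+3$.

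By symmetry assume $1\sqsubset3$. We obtain $1\sqsubset3\sqsubset\dots\sqsubset q-1\sqsubset1$, a contradiction. ∎

## 7. Complete bipartite graphs

Fix an AT-graph and a rotation system on $K_{m,n}$, with sides $A,B$ of sizes $m,n\ge2$. A *solution* is a choice of crossing signs that makes the resulting ERS realizable. Solutions need not be unique, but we show that there are few.

Call a pair in $A$ a *row* and a pair in $B$ a *column*. A row and a column determine a 4-cycle, called a *cell*. We may assume that each cell has at most one crossing. Put

$$p_{aa'}(b,b')=(aba')\cdot(ab'a'),\qquad q_{bb'}(a,a')=(bab')\cdot(ba'b').$$

Both vanish on an uncrossed cell. Otherwise either one specifies the sign of the crossing. They are equal if $ab$ crosses $a'b'$, and opposite if $ab'$ crosses $a'b$.

By (1), the rotations fix all the sums

$$p_{aa'}(b,b')+p_{aa'}(b',b'')+p_{aa'}(b'',b), \tag{3}$$

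and the analogous sums for $q$. This has two consequences, each also valid with rows and columns exchanged.

**(P1)** Among the cells of one row in columns $bb',b'b'',b''b$, two solutions differ on an even number. Hence their difference is determined by the cells through a fixed $a\in A$ and a fixed $b\in B$. The solutions thus lie in an affine space of dimension $(m-1)(n-1)$ over $\mathbb F_2$.

**(P2)** For a fixed row, at most $n$ functions $p$ have the prescribed support and sums (3). If there are at least two, each has a cell on which it differs from all the others.

To prove (P2), fix one such $p$ and let $p'$ be another. By (3),

$$p(b,b')-p'(b,b')=2(\varphi(b)-\varphi(b'))$$

for an integer function $\varphi$. The left side has absolute value at most two, so we may take $\varphi$ to be the indicator of a nonempty proper set $T\subset B$. Then $p(b,b')=1$ for all $b\in T$ and $b'\notin T$.

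By antisymmetry, sets $T$ with this property are nested, so there are at most $n-1$ of them. Choosing $b$ in the smallest and $b'$ outside the largest gives the required cell.

**Lemma 8.** *For $K_{3,3}$ there are at most five solutions.*

*Proof.* In the four-dimensional space from (P1), each row has four patterns, and any two rows can be chosen independently. By (P2), each row has a forbidden pattern.

Suppose that some cell is uncrossed. This leaves eight candidates. Each of the two rows not containing that cell forbids two of them, and these two pairs share at most one candidate. At most five remain.

Now suppose that all nine cells are crossed. Orient the pairs in $A$ and in $B$ cyclically. By (1), all row sums (3) equal the same $\varepsilon=\pm1$, and all column sums equal the same $\eta=\pm1$.

Let $P$ be the set of cells with $p=-\varepsilon$, and $Q$ the set with $q=-\eta$. Then $P$ has one cell in each row and $Q$ has one in each column. The set $P$ determines the solution, while $\Theta=P\triangle Q$ is the same for all solutions.

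We have $\Theta\ne\varnothing$. Otherwise $pq$ is constant, so after relabeling there are crossings

$$ab\times a'b',\qquad ab'\times a'b'',\qquad ab''\times a'b.$$

The cycle $aba'b'$ is then a figure eight. The edge $ab''$ places $b''$ inside one of its two disjoint lobes, and $a'b''$ places it inside the other. This is impossible.

The set $\Theta$ fixes the parity of $P$ in each column. Also, $P$ cannot be the complement of $\Theta$ within any column, since $Q$ would then contain the whole column. There are two cases.

* All three parities are odd. There are six candidates for $P$. Some column of $\Theta$ has two cells, and it excludes two candidates.
* Exactly one parity is odd. There are seven candidates. In each of the other two columns, the complement of $\Theta$ has zero or two cells. An empty complement excludes four candidates. Otherwise the two columns exclude two distinct candidates. ∎

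**Lemma 9.** *For $K_{m,n}$ there are at most $(m-1)(n-1)+1$ solutions.*

*Proof.* We show that every set $\mathcal S$ of at least two solutions has a member that differs from all the others on some single cell. Repeatedly removing such members shows that the solutions are affinely independent. Then (P1) gives the bound.

Each row and each column partitions $\mathcal S$ into *classes* of solutions that agree on it. Choose an inclusion-minimal class $K$, necessarily a proper subset of $\mathcal S$. By symmetry, suppose that it belongs to the row $aa'$.

By (P2), for some column $bb'$, the class $K$ consists exactly of the solutions with a certain sign on the cell $(aa',bb')$. So $K$ is a union of classes of that column. By minimality it is one such class. It remains to show that $|K|=1$.

Suppose that $s,t\in K$ are distinct. By (P1), they differ on some cell $(aa'',bb'')$. Since they agree on row $aa'$ and column $bb'$, we have $a''\ne a'$ and $b''\ne b'$, and they also differ on $(a'a'',bb'')$.

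In each of the rows $aa''$ and $a'a''$, the classes of $s$ and $t$ are distinct. By minimality, none of these classes is contained in $K$. So we can choose, outside $K$:

* $s_1,t_1$ agreeing with $s,t$, respectively, on row $aa''$;
* $s_2,t_2$ agreeing with $s,t$, respectively, on row $a'a''$.

Restrict to $\{a,a',a'',b,b',b''\}$ and look at column $bb'$. The solutions $s_1,t_1$ differ from $s,t$ exactly in rows $aa'$ and $a'a''$. The solutions $s_2,t_2$ differ from $s,t$ exactly in rows $aa'$ and $aa''$. Within each of the three pairs, the two solutions differ in column $bb''$.

These are six distinct solutions on $K_{3,3}$, contradicting Lemma 8. ∎

**Proof of Theorem 4.** For solid graphs, check all sets of at most seven vertices and apply Theorem 1.

Otherwise the graph is $K_{m,n}$ with $m,n\ge3$. Reject if a cell has two crossings. Compute the only possible rotation system, up to inversion, by Lemma 5. Reject if the computed orientations of claws do not form cyclic orders.

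For any row, the at most $n$ functions in (P2) can be listed in polynomial time. Fix $b_0\in B$. Each value $p(b,b_0)$ is zero or a Boolean unknown, and these values determine all others through (3). The requirement that $p(b,b')$ have its prescribed absolute value involves at most two unknowns. This is a 2-SAT instance with at most $n$ solutions, which we list by backtracking.

Write $A=\{a_1,\dots,a_m\}$. For $k=2,\dots,m$, we list the solutions on $\{a_1,\dots,a_k\}\cup B$. By the analogue of (3) for $q$, each is determined by its restriction to $\{a_1,\dots,a_{k-1}\}\cup B$ and by its row $a_1a_k$.

By Lemma 9 and (P2), there are at most $mn^2$ candidates at each step. Theorem 3 tests each in polynomial time. Accept exactly when the final list is nonempty. ∎

## 8. Remaining questions

The following are not settled here.

1. Do six vertices suffice in Theorem 1 when the largest part has size three? Do they suffice in Theorem 3?
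2. Is realizability of AT-graphs on $K_{m,n}$, with $m,n\ge3$, determined by subgraphs of bounded size?
3. What is the complexity of realizability on $K_{2,q}$ and $K_{1,1,q}$?
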